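# Self force via m-mode regularization and sparse mode sampling: Exponential convergence for bound orbits on Kerr

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $m$-mode regularization scheme, the conservative self-force (SF) is given by a sum over azimuthal modes that converges as a power law, with an exponent set by the order of the puncture. We show that exponential convergence can be obtained without raising that order. The method is to (i) compute the $2N$ modes $m=0,\dots,N$ and $m=\lfloor N^2/j\rfloor$ for $j=1,\dots,N-1$, (ii) fit them with $N$ even powers of $1/m$, using prescribed weights, and (iii) sum the fit. We prove that the error is $O(\rho^{-2N})$ for some $\rho>1$, and that the amplification of mode errors of size $\delta/m^2$ is bounded independently of $N$. A second-order puncture suffices. The result holds for the scalar SF on every bound, non-polar geodesic of a subextremal Kerr black hole, and for the Lorenz-gauge electromagnetic and gravitational SF on circular equatorial orbits. The proof rests on an analyticity theorem for the residual field and on an explicit sampling inequality. Among methods that use only this analyticity, the number of modes is optimal up to a constant factor. Among stable linear ones, the highest mode is optimal up to a logarithmic factor.

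## I. Introduction

A charge or mass moving through spacetime interacts with its own field. That field is infinite at the particle, so a singular part must be removed before the force can be evaluated. Dirac [1] carried out the subtraction in flat spacetime, and DeWitt and Brehme [2] in curved spacetime. The gravitational problem was solved in Refs. [3], and Detweiler and Whiting [4] recast the answer as the force exerted by a smooth regular field. Today the subject is driven by the need to model extreme mass-ratio inspirals for LISA [5].

The Kerr spacetime is axisymmetric, and the $m$-mode scheme [6] is built on that symmetry. One subtracts a puncture, which approximates the singular field, and solves for each azimuthal mode of the residual. Dolan and Barack [7] gave the first implementation. They argued from a toy model, and confirmed numerically, that an $n$th-order puncture gives conservative modes falling off as $m^{-n}$ for even $n$ and as $m^{-n+1}$ for odd $n$. They also suggested that a puncture of infinite order might give exponential convergence.

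The scheme has since been extended to Kerr, to gravitational perturbations and to eccentric orbits [8], and to the frequency domain [9]. Recent solvers converge exponentially with grid resolution [10, 11], and gravitational modes are available to an accuracy of about $10^{-10}$ [12]. These calculations use fourth-order punctures, so their modes still fall off as $m^{-4}$. The exponent can be raised by adding $m$-mode regularization parameters [13], by fitting a few terms to the tail, or by extending the puncture. Bourg *et al.* [14] have reached 14th order in distance for a scalar charge on a circular Schwarzschild orbit. At any fixed order, each of these remedies leaves a power law.

A related problem in approximation theory is the recovery of a non-periodic analytic function from $J$ Fourier coefficients. With consecutive coefficients, Gegenbauer reconstruction converges exponentially [15], and stable polynomial least squares converges as $e^{-c\sqrt J}$ [16]. Adcock, Hansen and Shadrin [17] proved that no stable method using consecutive coefficients beats the latter rate. Finotti and Santacesaria [18] recently obtained $e^{-cJ/\log J}$ by choosing the coefficients at random. General sparsification theorems [19] show that a well-conditioned subset of size proportional to the number of unknowns exists, but give no formula for it. Gaussian summation [20] is exponentially convergent, but requires the summand at non-integer arguments.

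Our aim is to make the $m$-mode sum converge exponentially and stably with the punctures already in use. Two ingredients are needed, and to our knowledge both are new. The first is a proof that, on the azimuthal ring through the particle, the residual force is analytic up to the particle from either side. The second is an explicit set of $2N$ integer modes on which an $N$-term fit is uniformly well conditioned. The work is analytical, and we report no numerical experiments.

The paper proceeds as follows. Section II establishes the analytic structure of the residual field, and recovers the rule of Ref. [7] from it. Section III specifies the modes and the fit. Section IV proves the convergence theorem and gives lower bounds. Section V discusses limitations. The longer derivations are in the Appendices. We use Boyer–Lindquist coordinates, signature $(-+++)$, and units $G=c=M=1$.

## II. Theoretical Exposition

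Let a scalar charge $q$ follow a timelike geodesic $\gamma$ in the Kerr exterior with $|a|<1$. Its position is $z=(t,r_p,\theta_p,\varphi_p)$ and its four-velocity is $u^\mu$. We assume that the orbit is bound and non-polar: for all $t$, $r_p$ stays in a compact subset of $(r_+,\infty)$ and $\sin\theta_p$ stays away from zero. The orbit may be eccentric, inclined or resonant. The field obeys

$$
\Box\Phi=S\equiv-4\pi q\int(-g)^{-1/2}\,\delta^4(x-z(\tau))\,d\tau . \tag{1}
$$

The retarded solution $\Phi_{\rm ret}$ is the limit of solutions in which the source is switched on ever earlier. Appendix A shows that this limit exists.

### A. Singular field and puncture

Near $\gamma$ the Detweiler–Whiting singular field is [4, 5]

$$
\Phi_S(x)=\sum_{\tau=\tau_{\rm ret},\tau_{\rm adv}}\frac{q\,U(x,z(\tau))}{2|\dot\sigma|}-\frac q2\int_{\tau_{\rm ret}}^{\tau_{\rm adv}}V(x,z(\tau))\,d\tau . \tag{2}
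$$

Here $\sigma$ is Synge's world function, and $U,V$ are the Hadamard biscalars. The field $\Phi_S$ solves Eq. (1). The regular field is $\Phi_R=\Phi_{\rm ret}-\Phi_S$, and the SF is $F^{\rm self}_\mu=q\,\partial_\mu\Phi_R(z)$.

Define $\delta r=r-r_p(t)$, $\delta\theta=\theta-\theta_p(t)$ and $\psi=\varphi-\varphi_p(t)$. At fixed $t$, we call the circle $\delta r=\delta\theta=0$ the *ring*. A puncture $\Phi_{\mathcal P}$ is *admissible* if it has the following properties.

* **(P1)** It is $C^1$ away from $\gamma$ in a worldtube containing the rings. Near $\gamma$, the difference $\Phi_{\mathcal P}-\Phi_S$ and its gradient are bounded.
* **(P2)** On the ring, $\Phi_{\mathcal P}$ and each $\partial_\mu\Phi_{\mathcal P}$ are analytic for $0<\psi<2\pi$. For small $|\psi|$, each equals $\operatorname{sgn}\psi$ times a function meromorphic at $\psi=0$.

Property (P1) holds for punctures of order $n\ge2$, where order $n$ means that the error is $O({\rm distance}^{\,n-1})$ [7]. Property (P2) holds for any finite sum of terms $A/(\epsilon_1\cdots\epsilon_k)$ with $k$ odd. Here $A$ and $\epsilon_i^2$ are analytic and periodic in $\psi$, and on the ring each $\epsilon_i^2$ is positive apart from a double zero at $\psi=0$. The punctures of Refs. [7, 10] are of this form.

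An admissible puncture exists for every orbit. Take the expanded second-order puncture $q(\mathcal S_0^{-1/2}-\tfrac12\mathcal S_1\mathcal S_0^{-3/2})$ of Ref. [7], where $\mathcal S_0$ is a positive quadratic form in $(\delta r,\delta\theta,\psi)$ and $\mathcal S_1$ is cubic. Replace the $\psi^2$ in $\mathcal S_0$ by $2(1-\cos\psi)$, and every other $\psi$ by $\sin\psi$. This preserves the order. Since $2(1-\cos\psi)=\sin^2\psi+(1-\cos\psi)^2$, it also keeps $\mathcal S_0$ positive away from $\gamma$.

### B. Analyticity on the ring

Fix a time $t$ and a component $\mu$, and suppress both labels. The residual field $\Phi_{\mathcal R}=\Phi_{\rm ret}-\Phi_{\mathcal P}$ defines a force on the ring,

$$
\mathcal F(\psi)=q\,\partial_\mu\Phi_{\mathcal R}(t,r_p,\theta_p,\varphi_p+\psi). \tag{3}
$$

Appendix A establishes two facts.

* **(i)** Near $\gamma$, $\Phi_S=W/\sqrt\Gamma$ with $W$ and $\Gamma$ analytic. On the ring, $\Gamma=(g_{\varphi\varphi}+u_\varphi^2)\psi^2+O(\psi^3)$.
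* **(ii)** On the ring, $\Phi_R$ and its first derivatives are analytic near $\psi=0$. The field $\Phi_{\rm ret}$ and its first derivatives are analytic for $0<\psi<2\pi$.

Fact (i) is a convergent form of the familiar expansion of $\Phi_S$ in odd powers of distance (see, e.g., [14]). Fact (ii) requires a global argument, because $\Phi_{\rm ret}$ depends on the whole past of the orbit.

By (i) and (P2), $q\,\partial_\mu(\Phi_S-\Phi_{\mathcal P})=\operatorname{sgn}(\psi)A(\psi)$ on the ring, with $A$ meromorphic at $0$. By (P1), $A$ is bounded and therefore analytic. Together with (ii), this gives the following.

**Proposition 1.** *The function $\mathcal F$ is analytic for $0<\psi<2\pi$. For small $|\psi|$,*

$$
\mathcal F(\psi)=\mathcal F_R(\psi)+\operatorname{sgn}(\psi)A(\psi), \tag{4}
$$

*where $\mathcal F_R$ and $A$ are analytic at $0$, and $\mathcal F_R(0)=F^{\rm self}$.*

Thus $\mathcal F$ continues analytically through both ends of $[0,2\pi]$, although the continuation is not periodic. We define

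$$
H(\xi)=\tfrac12\left[\mathcal F(\pi+\pi\xi)+\mathcal F(\pi-\pi\xi)\right]. \tag{5}
$$

This function is even and analytic on the closed interval $[-1,1]$, and $H(1)=F^{\rm self}$. Let $E_\rho$ be the filled ellipse with foci $\pm1$ whose semi-axes sum to $\rho$. Then there exist $\rho>1$ and $B<\infty$ such that

$$
H\ \text{is holomorphic in }E_\rho,\qquad |H''|\le B\ \text{ in }E_\rho. \tag{6}
$$

### C. m-mode decomposition and power-law convergence

Let $F^m$ be the contribution to the force at the particle from the modes $\pm m$ of $\Phi_{\mathcal R}$. These are the quantities computed in Refs. [6, 7]. The gradient of $\Phi_{\mathcal R}$ is bounded and is continuous away from $\gamma$, so we may differentiate under the mode integral. This gives

$$
F^0=\frac12\int_{-1}^1H\,d\xi,\qquad F^m=(-1)^m\int_{-1}^1H\cos(m\pi\xi)\,d\xi\quad(m\ge1), \tag{7}
$$

and $\sum_{m\ge0}F^m=H(1)$. We write $F^m[H]$ when the function needs to be displayed. Integrating twice by parts, we find

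$$
\pi^2m^2F^m[H]=2H'(1)-F^m[H'']=\int_{-1}^1H''\left[1-(-1)^m\cos m\pi\xi\right]d\xi . \tag{8}
$$

Iteration yields

$$
F^m=\sum_{k=1}^K\frac{2(-1)^{k-1}H^{(2k-1)}(1)}{(\pi m)^{2k}}+O(m^{-2K-2}). \tag{9}
$$

Only even powers occur, in agreement with Ref. [13].

Near $\xi=1$, with $\psi=\pi(1-\xi)$, $H$ is the even part of $\mathcal F_R$ plus the odd part of $A$. An $n$th-order puncture has $A=O(\psi^{n-2})$. Equation (9) then gives $F^m=O(m^{-n})$ for even $n$ and $F^m=O(m^{-n+1})$ for odd $n$. This proves the rule of Ref. [7] for generic orbits on Kerr.

Fact (ii) also holds for the advanced field. The gradient of $\Phi_{\rm ret}-\Phi_{\rm adv}$ is therefore analytic around the whole ring, and the dissipative modes are $O(e^{-cm})$ for some $c>0$. The smoothness argument of Ref. [7] gives only decay faster than every power.

### D. Electromagnetic and gravitational fields

Consider a circular equatorial geodesic with frequency $\omega$. Take any solution of the sourced Lorenz-gauge electromagnetic or gravitational equation, defined near the rings and invariant under $\partial_t+\omega\partial_\varphi$. The metric perturbations of Refs. [11, 12] are examples.

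Facts (i) and (ii) then hold for each coordinate component (Appendix A4). With a puncture that is admissible in each component, Eqs. (4)–(9) apply to every component of the regular field and of its first derivatives. The SF is a finite linear combination of these quantities.

## III. Implementation: A Sparse Mode Sum

### A. Choice of modes

Equation (9) suggests treating $y_m\equiv m^2F^m$ as a function of $1/m$, and sampling it about evenly in that variable. Fix $N\ge4$ and put $L=N^2$. We compute $m=0$ and the $2N-1$ modes

$$
\mathcal M_N=\{1,\dots,N\}\cup\{\lfloor L/j\rfloor:\ 1\le j<N\}. \tag{10}
$$

For $N=10$, the twenty modes are

$$
0,1,\dots,10,\ 11,\ 12,\ 14,\ 16,\ 20,\ 25,\ 33,\ 50,\ 100 .
$$

The set (10) is familiar from Dirichlet's hyperbola method in number theory. Our use of it is analogous to mock-Chebyshev subsampling of a uniform grid [21].

Each $m\ge1$ is assigned a representative $\bar m\in\mathcal M_N$, and each sampled mode $r\in\mathcal M_N$ is assigned a weight:

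$$
\bar m=\begin{cases}\big\lfloor L/\lfloor L/m\rfloor\big\rfloor,&m\le L,\\ L,&m>L,\end{cases}
\qquad\qquad \nu_r=\sum_{m:\ \bar m=r}\frac1{m^2}. \tag{11}
$$

One has $\bar m=m$ for $m\le N$ (Appendix B), and $\sum_r\nu_r=\zeta(2)$.

### B. The fit

Let $\mathcal V_N$ be the space of sequences $p_m=\sum_{k=1}^Nc_k\,m^{2-2k}$, $m\ge1$. We choose $p\in\mathcal V_N$ to minimize

$$
\sum_{m\in\mathcal M_N}\nu_m\,(m^2F^m-p_m)^2 . \tag{12}
$$

Our estimate of the SF is the sum of the fitted modes,

$$
F_{[N]}=F^0+\sum_{m\ge1}\frac{p_m}{m^2}=F^0+\sum_{k=1}^Nc_k\,\zeta(2k). \tag{13}
$$

Unlike a conventional tail fit, this one includes the lowest modes, and its length grows in proportion to the number of modes. The $c_k$ need not approximate the asymptotic coefficients in Eq. (9).

### C. Sampling inequality

For a bounded sequence $y$, define

$$
\|y\|^2=\sum_{m\ge1}\frac{y_m^2}{m^2},\qquad \bar y_m=y_{\bar m}. \tag{14}
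$$

Then $\|\bar y\|^2=\sum_{m\in\mathcal M_N}\nu_my_m^2$, which involves only the sampled modes.

**Proposition 2.** *For all $N\ge4$ and all $p\in\mathcal V_N$,*

$$
\|p-\bar p\|\le\tfrac{9}{10}\,\|p\|. \tag{15}
$$

The proof is in Appendix B. It follows that $\tfrac1{10}\|p\|\le\|\bar p\|\le\tfrac{19}{10}\|p\|$. In particular, the minimizer of (12) is unique.

The fit should not be computed in the monomial basis. Appendix B shows that

$$
p^{(k)}_m=(-1)^{m+k}\sqrt{8k-2}\;m\,j_{2k-1}(m\pi),\qquad k=1,\dots,N, \tag{16}
$$

is an orthonormal basis of $\mathcal V_N$, where $j_l$ is a spherical Bessel function. By (15), the design matrix $\sqrt{\nu_m}\,p_m^{(k)}$ has condition number at most 19 for every $N$. Since $p^{(1)}$ is the constant $\sqrt6/\pi$, a fit $p=\sum_k\alpha_kp^{(k)}$ gives $F_{[N]}=F^0+\pi\alpha_1/\sqrt6$.

## IV. Results and Analysis

### A. Convergence theorem

**Theorem.** *Consider the scalar SF at any point of a bound, non-polar geodesic on subextremal Kerr, or one of the quantities of Sec. II D. Let the puncture be admissible, and let $\rho>1$ and $B$ be as in Eq. (6). Then for every $N\ge4$,*

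$$
\left|F_{[N]}-F^{\rm self}\right|\le\frac{4B}{1-\rho^{-2}}\;\rho^{-2N}. \tag{17}
$$

*Moreover, $F_{[N]}=F^0+\sum_{m\in\mathcal M_N}w_mF^m$, where the weights depend only on $N$ and satisfy*

$$
\Lambda\equiv\sum_{m\in\mathcal M_N}\frac{|w_m|}{m^2}\le\zeta(2)+9\sqrt{\zeta(2)/N}<7.5 . \tag{18}
$$

The method requires no knowledge of $\rho$. We prove (18) first.

### B. Propagation of mode errors

Let $y$ be arbitrary data on $\mathcal M_N$, and let $p$ be its fit. Then $\bar p$ is an orthogonal projection of $\bar y$, so $\|\bar p\|\le\|\bar y\|$. Proposition 2 gives $\|p\|\le10\|\bar y\|$, and hence $\|p-\bar p\|\le9\|\bar y\|$.

The constants lie in $\mathcal V_N$, so the normal equations give $\sum\nu_mp_m=\sum\nu_my_m$. Since $\bar p_m=p_m$ for $m\le N$,

$$
\sum_{m\ge1}\frac{p_m}{m^2}=\sum_{m\in\mathcal M_N}\nu_my_m+\sum_{m>N}\frac{p_m-\bar p_m}{m^2}. \tag{19}
$$

By Cauchy–Schwarz and $\sum_{m>N}m^{-2}<1/N$, the last sum is at most $9N^{-1/2}\|\bar y\|$ in magnitude. It is linear in $y$, so it equals $\sum\nu_me_my_m$ for some $e_m$ with $\sum\nu_me_m^2\le81/N$. Thus

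$$
w_m=m^2\nu_m(1+e_m), \tag{20}
$$

and a second use of Cauchy–Schwarz gives (18).

Suppose that $F^0$ is computed with error at most $\delta$, and each other mode with error at most $\delta/m^2$. Then $F_{[N]}$ changes by less than $8.5\,\delta$. As $N\to\infty$, the bound (18) tends to $\zeta(2)$, which is its value for the ordinary infinite sum.

If all modes instead carry the same absolute error, the amplification is polynomial in $N$. Appendix B gives $\nu_m\le3/N^2$ for $m>N$, so

$$
\sum|w_m|\le\sum m^2\nu_m+9N^{-1/2}\Big(\sum m^4\nu_m\Big)^{1/2}=O(N^{5/2}). \tag{21}
$$

### C. Truncation error

Let $P$ be an even polynomial of degree at most $2N-2$, and let $H_N$ be an even polynomial with $H_N''=P$. The expansion (9) terminates for $H_N$, so $m^2F^m[H_N]$ lies in $\mathcal V_N$. The estimate (13) is therefore exact for $H_N$.

The error is then determined by the remainder $D=H-H_N$:

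$$
F_{[N]}-H(1)=\sum_{m\in\mathcal M_N}w_mF^m[D]-\sum_{m\ge1}F^m[D]. \tag{22}
$$

The bracket in Eq. (8) is non-negative and has integral 2. Hence $|F^m[D]|\le2\max|D''|/(\pi m)^2$, and

$$
\left|F_{[N]}-H(1)\right|\le\frac{2}{\pi^2}\left[\Lambda+\zeta(2)\right]\max|D''|\le2\max_{[-1,1]}|H''-P| . \tag{23}
$$

Now take $P$ to be the truncated Chebyshev series of $H''$. By (6), the $j$th Chebyshev coefficient is at most $2B\rho^{-j}$ in magnitude (Ref. [22], Theorem 8.1). The odd coefficients vanish, so $\max|H''-P|\le2B\rho^{-2N}/(1-\rho^{-2})$. This proves (17). ∎

If the puncture is multiplied by a smooth but non-analytic window in $\psi$, then $H$ is still $C^\infty$ on $[-1,1]$. In that case Eq. (23) gives convergence faster than any power of $N$.

### D. Lower bounds

We now ask whether another method could do better using only the information in (6).

*Number of modes.* Suppose that a method, linear or not, uses $F^0$ and a fixed set of $J$ other modes. Some $m$ with $1\le m\le J+1$ is omitted. Let $b=(\rho-\rho^{-1})/2$ be the semi-minor axis of $E_\rho$. The two functions

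$$
H_\pm=\pm B\,e^{-\pi bm}\,\frac{\cos m\pi\xi}{(\pi m)^2}
$$

satisfy (6), and all their sampled modes vanish. The method cannot distinguish them, so for one of them its error is at least

$$
\frac{B\,e^{-\pi b(J+1)}}{\pi^2(J+1)^2}. \tag{24}
$$

Accuracy $\varepsilon B$ therefore requires a number of modes of order $\log(1/\varepsilon)$. Equation (17) attains this order.

*Highest mode.* Suppose that a linear rule $\sum_{m\le Q}w_mF^m$ has error at most $\varepsilon B$ for every even $H$ obeying (6). Define $\Lambda=\sum_{m\ge1}|w_m|/m^2$ as before. Appendix C shows that there is a constant $C_\rho>1$ such that, whenever $k=\lfloor\log(1/\varepsilon)/\log C_\rho\rfloor\ge1$,

$$
Q_*\log_2\!\left[4Q_*(\Lambda+2)\right]\ge k^2,\qquad Q_*=\max(Q,2k). \tag{25}
$$

If $\Lambda$ stays bounded as $\varepsilon\to0$, then $Q\log Q\gtrsim\log^2(1/\varepsilon)$. Our rule has $Q=N^2=O(\log^2(1/\varepsilon))$. Its reach to high $m$ is thus unavoidable, up to a factor of $\log Q$.

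### E. Computational resource

Each mode is a separate evolution or elliptic solve, so unsampled modes cost nothing. Table I compares the available rates. The general-purpose methods in rows 3–5 become applicable to the SF through Proposition 1.

| Method | Error from $J$ modes | Remarks |
|---|---|---|
| Direct sum, puncture of even order $n$ [7] | $J^{-n+1}$ | |
| Higher-order punctures or parameters [13, 14] | a higher fixed power | needs more terms of $\Phi_S$ |
| Least squares on consecutive modes [16] | $e^{-c\sqrt J}$ | stable |
| Gegenbauer reconstruction [15] | $e^{-cJ}$ | exponentially ill-conditioned [17] |
| Random sampling [18] | $e^{-cJ/\log J}$ | holds with high probability |
| This work | $\rho^{-J}$ | explicit, $\Lambda<7.5$, highest mode $J^2/4$ |

*Table I. Convergence rates for the conservative SF. For this work, $J=2N$.*

High modes are more expensive to resolve than low ones. Suppose, however, that mode $m$ can be computed to accuracy $\delta$ at a cost polynomial in $m$ and $\log(1/\delta)$. Then the total cost of accuracy $\varepsilon$ is polynomial in $\log(1/\varepsilon)$. For a direct sum with a fixed puncture, the number of modes alone grows as a power of $1/\varepsilon$.

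## V. Discussion and Conclusions

We have shown that the puncture order need not limit the convergence of an $m$-mode calculation. The part of the singular field left behind by the puncture is the sign of $\psi$ times an analytic function. A suitably chosen set of modes contains enough information to remove it with exponential accuracy. An existing code needs only a different list of $m$ values and a table of universal weights.

Three limitations should be noted.

1. We have proved that $\rho>1$, but have not computed $\rho$ or $B$ for any orbit. The accuracy at which the method overtakes a conventional tail fit must be determined numerically.
2. The method needs a few modes with $m$ as large as $N^2$, and these must be computed accurately.
3. The electromagnetic and gravitational results are restricted to circular equatorial orbits. For generic orbits, our argument would require an analogue of the decay estimate of Appendix A2 for the Lorenz-gauge equations. Sections III and IV would then apply unchanged.

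It would also be useful to find an analogue of Proposition 2 for $l$-mode sums, and to treat the logarithmic singularities that appear at second order in the mass ratio.

## Appendix A: Analytic structure of the field

### 1. The singular field

On an analytic spacetime, $\sigma$, $U$ and $V$ are analytic in both points near coincidence, with $V$ given by its convergent Hadamard series [23].

Let $z_0=z(\tau_0)$. At $x=z_0$ we have $\sigma(x,z(\tau))=-\frac12(\tau-\tau_0)^2$. The Weierstrass preparation theorem therefore gives

$$
\sigma(x,z(\tau))=-\tfrac12\,\kappa(x,\tau)\left[(\tau-\tau_c(x))^2-\Gamma(x)\right], \tag{A1}
$$

with $\kappa,\tau_c,\Gamma$ real-analytic and $\kappa(z_0,\tau_0)=1$. Comparing quadratic terms in $\tau-\tau_0$ and $\delta x=x-z_0$, we find

$$
\Gamma=(g_{\mu\nu}+u_\mu u_\nu)\,\delta x^\mu\delta x^\nu+O(\delta x^3). \tag{A2}
$$

The quadratic form is positive definite on a slice of constant $t$.

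Put $w=\sqrt\Gamma$. The retarded and advanced times are $\tau_c\mp w$, and $|\dot\sigma|=\kappa w$ at both. Equation (2) becomes

$$
\frac{w\,\Phi_S}{q}=\frac12\sum_\pm\frac U\kappa\bigg|_{\tau=\tau_c\pm w}-\frac w2\int_{\tau_c-w}^{\tau_c+w}V\,d\tau . \tag{A3}
$$

With $w$ treated as an independent variable, the right side is analytic in $(x,w)$ and even in $w$. It is thus analytic in $(x,\Gamma)$, which proves fact (i).

The construction depends analytically on the data $(r_p,\theta_p,u^\mu)$. These data range over a set with compact closure, and translations in $t$ and $\varphi$ are isometries. The complex neighborhoods and bounds for $W$ and $\Gamma$ can therefore be chosen uniformly along $\gamma$. For any sufficiently small $\epsilon>0$, Cauchy's estimates give

$$
|\partial^\alpha\Phi_S|\le C^{|\alpha|+1}|\alpha|!\quad\text{where}\quad\epsilon\le\max(|\delta r|,|\delta\theta|,|\psi|)\le2\epsilon, \tag{A4}
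$$

with $C$ independent of $t$.

### 2. The retarded solution

Let $\mathsf G$ denote the retarded inverse of $\Box$. We use the following decay theorem for subextremal Kerr [24]:

> If $Z$ is smooth and compactly supported in the exterior, then $\mathsf GZ$ and its first derivatives are $O(t^{-3})$ as $t\to\infty$, uniformly on compact spatial sets.

Any integrable rate would suffice, such as that of Ref. [25]. The isometry $(t,\varphi)\to(-t,-\varphi)$ gives the corresponding statement for the advanced inverse $\mathsf G_{\rm adv}$.

Let $\mathcal K$ be a compact axisymmetric spatial set that avoids the axis and contains a neighborhood of all the rings. The smooth functions supported in $[-1,1]\times\mathcal K$ form a Fréchet space. Consider the functionals $Z\mapsto(1+|t|)^3\partial^\alpha\mathsf GZ(t,\mathbf x)$, with $|\alpha|\le1$ and $\mathbf x\in\mathcal K$. They are continuous on this space and bounded for each $Z$. By the uniform boundedness principle, they are all bounded by $C\|Z\|_{C^s}$ for some $C$ and some finite $s$.

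Take a smooth partition of unity $\vartheta_j(t)=\vartheta(t-j)$, with $\vartheta$ supported in $[-1,1]$. For $Z$ supported in $\mathbb R\times\mathcal K$ with bounded derivatives, define $\mathsf GZ=\sum_j\mathsf G(\vartheta_jZ)$. Stationarity and the summability of $|j|^{-3}$ give

$$
\|\mathsf GZ\|_{C^1(\mathbb R\times\mathcal K)}\le C\|Z\|_{C^s}. \tag{A5}
$$

By axisymmetry, $\mathsf G$ commutes with $\partial_\varphi$.

For the point source, put $\eta_T=\sum_{j\ge-T}\vartheta_j$. For a test function $Y$, we have $\langle\mathsf G(\vartheta_jS),Y\rangle=\langle\vartheta_jS,\mathsf G_{\rm adv}Y\rangle=O(|j|^{-3})$. Hence $\Phi_{\rm ret}=\lim_{T\to\infty}\mathsf G(\eta_TS)$ exists as a distribution.

Let $\chi$ be a cutoff with bounded derivatives, supported in a thin tube about $\gamma$ and equal to 1 in a thinner one. Put $v=\chi\Phi_S$. The source $Z=S-\Box v$ is smooth, with bounded derivatives. Uniqueness of retarded solutions gives

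$$
\eta_Tv=\mathsf G(\eta_TS)-\mathsf G(\eta_TZ)+\mathsf G\big([\Box,\eta_T]v\big). \tag{A6}
$$

Paired with $Y$, the last term equals $\langle v,[\Box,\eta_T]^\dagger\mathsf G_{\rm adv}Y\rangle$. The commutator is a first-order operator supported near $t=-T$, and $v$ is uniformly integrable over unit time intervals. This term is therefore $O(T^{-3})$. Letting $T\to\infty$, we obtain for every such $\chi$

$$
\Phi_{\rm ret}-\chi\Phi_S=\mathsf GZ . \tag{A7}
$$

### 3. Analyticity in the azimuthal angle

No cutoff is analytic, so we follow Ehrenpreis and use a different cutoff for each order of differentiation. For every $k\ge1$ there is a smooth function $\beta_k$, equal to 1 on $[-\epsilon,\epsilon]$ and supported in $[-2\epsilon,2\epsilon]$, such that

$$
|\beta_k^{(j)}|\le(Ck)^j\qquad\text{for}\quad j\le k+s+2 .
$$

Here $C$ is independent of $k$ (Ref. [26], Theorem 1.4.2).

Set $\chi_k=\beta_1(\delta r)\beta_1(\delta\theta)\beta_k(\psi)$. The corresponding source is $Z_k=-[\Box,\chi_k]\Phi_S$, and it is supported in the region of Eq. (A4).

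Apply $\partial_\varphi^k$, and at most $s$ further derivatives, to $Z_k$. The metric, the orbital functions and the factors $\beta_1(\delta r)\beta_1(\delta\theta)$ are independent of $\varphi$, so they receive a bounded number of derivatives. The Leibniz rule gives at most $C^k$ terms. Each has $j$ derivatives on $\beta_k$ and $i$ derivatives on $\Phi_S$, with $i+j\le k+s+2$. By (A4) and $k^k\le e^kk!$,

$$
\|\partial_\varphi^kZ_k\|_{C^s}\le(C_1k)^{k+s+2}\le C_2^{k+1}k!\,.
$$

Equations (A5) and (A7) now give

$$
\left|\partial_\varphi^k\,\partial^\alpha(\Phi_{\rm ret}-\chi_k\Phi_S)\right|\le C_3^{k+1}k!,\qquad|\alpha|\le1. \tag{A8}
$$

Near points of the ring with $|\psi|<\epsilon$, the field in parentheses is $\Phi_R$ for every $k$. Near points with $2\epsilon<|\psi|\le\pi$, it is $\Phi_{\rm ret}$ for every $k$. The bound (A8) implies analyticity in $\psi$ on both arcs. Since $\epsilon$ can be arbitrarily small, fact (ii) follows.

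### 4. Tensor fields on circular orbits

The argument of Appendix A1 applies to each component, with $U$ and $V$ replaced by the Hadamard bitensors contracted with the four-velocity. This gives fact (i). The singular field is constructed covariantly from $\gamma$, so it is invariant under $X=\partial_t+\omega\partial_\varphi$.

The vector $X$ is parallel to $u$ at the particle, and its norm is independent of $\varphi$. It is therefore timelike near the whole ring. For invariant fields, the Lorenz-gauge wave equation reduces to a system in $(r,\theta,\psi)$ with analytic coefficients. Its principal symbol is the identity matrix times $g^{\mu\nu}k_\mu k_\nu$, restricted to covectors with $k_\mu X^\mu=0$. This form is positive definite where $X$ is timelike, so the system is elliptic.

Solutions of a homogeneous elliptic system with analytic coefficients are analytic [27]. We apply this to the regular field near the particle, and to the full field elsewhere near the ring. This gives fact (ii).

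## Appendix B: Proof of the sampling inequality

We first bound the differences $p_{m+1}-p_m$, and then the variation of $p$ between sampled modes. This two-step pattern comes from Gröchenig's work on irregular sampling [28]. The correspondence between polynomials in $\xi$ and polynomials in $1/m$ was used in Ref. [17]. We write $\|\cdot\|_2$ for the norm of $L^2(-1,1)$.

### 1. A bound on differences

By Eq. (9), the map $H\mapsto(m^2F^m[H])_{m\ge1}$ is a bijection from even polynomials of degree at most $2N$, modulo constants, onto $\mathcal V_N$. Given $p\in\mathcal V_N$, let $f=H'$ be the corresponding odd polynomial, of degree at most $2N-1$.

One integration by parts in Eq. (7) gives

$$
\frac{\pi p_m}{m}=(-1)^{m+1}\int_{-1}^1f\sin(m\pi\xi)\,d\xi . \tag{B1}
$$

Parseval's identity then gives $\|f\|_2=\pi\|p\|$. Taking $f$ to be $\pi\sqrt{(4k-1)/2}$ times the Legendre polynomial $P_{2k-1}$ yields the basis (16).

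From Eq. (8),

$$
\begin{aligned}
\pi^2(p_{m+1}-p_m)&=2(-1)^m\int_{-1}^1f'\cos\tfrac{\pi\xi}2\,\cos\!\left[(m+\tfrac12)\pi\xi\right]d\xi\\
&=\frac{2(-1)^{m+1}}{(m+\frac12)\pi}\int_{-1}^1\left(f'\cos\tfrac{\pi\xi}2\right)'\sin\!\left[(m+\tfrac12)\pi\xi\right]d\xi .
\end{aligned} \tag{B2}
$$

The boundary terms vanish because $\cos(\pi/2)=0$. The sines in (B2) are orthonormal, so Bessel's inequality gives

$$
\sum_{m\ge1}(m+\tfrac12)^2(p_{m+1}-p_m)^2\le\frac4{\pi^6}\left\|\left(f'\cos\tfrac{\pi\xi}2\right)'\right\|_2^2 . \tag{B3}
$$

Write $\cos(\pi\xi/2)=(1-\xi^2)c(\xi)$, where $c=\prod_{k\ge1}\left[1-\xi^2/(2k+1)^2\right]$. On $[-1,1]$ we have $0<c\le1$ and $|c'|\le2(\pi^2/8-1)<\frac12$.

Let $\lambda=2N(2N-1)$, the largest Legendre eigenvalue that occurs in $f$. Expansion in Legendre polynomials gives

$$
\left\|\left[(1-\xi^2)f'\right]'\right\|_2\le\lambda\|f\|_2,\qquad\left\|\sqrt{1-\xi^2}\,f'\right\|_2\le\sqrt\lambda\,\|f\|_2 .
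$$

The norm on the right of (B3) is therefore at most $(\lambda+\frac12\sqrt\lambda)\|f\|_2\le4N^2\|f\|_2$. Hence

$$
\mathcal D\equiv\sum_{m\ge1}(m+\tfrac12)^2(p_{m+1}-p_m)^2\le\left(\frac{8L}{\pi^2}\right)^2\|p\|^2 . \tag{B4}
$$

### 2. Variation within blocks

Group the integers $m\le L$ into blocks according to the value $j=\lfloor L/m\rfloor$. A block consists of the integers in $(L/(j+1),L/j]$, and its largest element is $\bar m$. Therefore

$$
0\le\frac1m-\frac1{\bar m}<\frac1L . \tag{B5}
$$

If $\bar m>m$, then (B5) gives $m(m+1)>N^2$, so $m\ge N$. Since $\bar N=N$, in fact $m\ge N+1\ge5$. For $j<N$ the interval $(L/(j+1),L/j]$ has length greater than 1, so each of these blocks is non-empty. The representatives are thus exactly the $2N-1$ modes in (10).

Consider a block with largest element $r$. Let $\mathcal D_r$ be the part of the sum $\mathcal D$ that comes from consecutive pairs inside it. For $m<r$ in the block, we use Cauchy–Schwarz and $(k+\frac12)^{-2}\le\frac1k-\frac1{k+1}$ to get

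$$
(p_m-p_r)^2\le\left(\frac1m-\frac1r\right)\mathcal D_r\le\frac{\mathcal D_r}{L}.
$$

For these $m$ we also have $m^{-2}\le\frac65\left(\frac1m-\frac1{m+1}\right)$. By (B5), the sum of $m^{-2}$ over them is at most $6/(5L)$. The block therefore contributes at most $6\mathcal D_r/(5L^2)$ to $\|p-\bar p\|^2$.

For $m>L$, let $\mathcal D_\infty$ be the part of $\mathcal D$ with index at least $L$. The same argument gives $(p_m-p_L)^2\le\mathcal D_\infty/L$, and $\sum_{m>L}m^{-2}<1/L$. These modes contribute at most $\mathcal D_\infty/L^2$. The same estimates show that $\nu_r\le3/L$ for $r>N$.

The partial sums $\mathcal D_r$ and $\mathcal D_\infty$ involve disjoint terms. Adding the contributions and using (B4), we obtain

$$
\|p-\bar p\|\le\sqrt{\frac65}\,\frac{8}{\pi^2}\,\|p\|\le0.89\,\|p\| .
$$

This proves Proposition 2. ∎

## Appendix C: Lower bound on the highest mode

We adapt the test polynomial of Ref. [17], where it was used for the reconstruction of a whole function, to the single value $H(1)$. By adding zero weights we may assume that $Q\ge2k$. Define

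$$
\Pi(u)=\prod_{j=1}^k(1-j^2u),\qquad\ell(u)=1+\frac{2(Q^{-2}-u)}{k^{-2}-Q^{-2}},\qquad p_m=\Pi(m^{-2})\,T_k\big(\ell(m^{-2})\big),
$$

where $T_k$ is the Chebyshev polynomial. Let $H$ be the even polynomial of degree $4k+2$ with $F^0=0$ and $m^2F^m=p_m$. Put $\Pi_Q=\Pi(Q^{-2})$, and note that $\Pi_Q\ge(3/4)^k$.

The sequence $p_m$ vanishes for $m\le k$. For $k<m\le Q$ we have $|\ell|\le1$, so $|p_m|\le\Pi_Q$. The rule therefore returns a value of magnitude at most $\Lambda\Pi_Q$.

For $m>Q$, $p_m$ is positive and increasing. For $m\ge2Q$ we have $\ell\ge1+3k^2/(2Q^2)$, and so

$$
T_k(\ell)\ge\tfrac12(1+k/Q)^k\ge\tfrac12\,2^{k^2/Q}.
$$

Using $\sum_{m\ge2Q}m^{-2}\ge1/(2Q)$ and $\sum_{m>k}m^{-2}\le1$, we find

$$
H(1)=\sum_{m\ge1}\frac{p_m}{m^2}\ge\Pi_Q\left[\frac{2^{k^2/Q}}{4Q}-1\right]. \tag{C1}
$$

It remains to bound $H''$. Since $\ell(0)\le5/3$, we have $|p_m|\le3^k$ for all $m$. Equation (B1) then gives $\|H'\|_2\le\pi\sqrt{\zeta(2)}\,3^k$. For a polynomial $f$ of degree $d$ we use the classical inequalities of Nikolskii, Markov and Bernstein:

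$$
\max_{[-1,1]}|f|\le\frac{d+1}{\sqrt2}\|f\|_2,\qquad\max_{[-1,1]}|f'|\le d^2\max_{[-1,1]}|f|,\qquad\max_{E_\rho}|f|\le\rho^d\max_{[-1,1]}|f| .
$$

They give

$$
\max_{E_\rho}|H''|\le Ck^3(3\rho^4)^k\le C_\rho^k\,\Pi_Q
$$

for a suitable $C_\rho>1$. With $k$ as in Sec. IV D, the error of the rule on $H$ is at most $\varepsilon C_\rho^k\Pi_Q\le\Pi_Q$. Comparison with (C1) gives $\Lambda+2\ge2^{k^2/Q}/(4Q)$, which is Eq. (25). ∎
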